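# Spatially coupled LDPC wiretap codes with universal strong secrecy and optimal leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathi, Urbanke, Andersson and Skoglund showed that two-edge-type spatially coupled LDPC codes achieve the rate-equivocation region of the erasure wiretap channel under weak secrecy. We determine how little such codes can leak on any binary memoryless symmetric (BMS) channel. If each of the $k$ message bits is a parity of $r$ transmitted bits, the leakage over a channel $W$ is at least $k\varphi_W(r)$, for an explicit function $\varphi_W$. We show that this bound is asymptotically attained at every rate below the difference of the two channel capacities. For large fixed $r$, one spatially coupled code with linear-time decoding nearly attains it simultaneously for all eavesdroppers in a given capacity range. For growing $r$, we obtain universal semantic security and the exact row-weight threshold for strong secrecy. The threshold does not depend on the gap to capacity.

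## 1. Introduction

### 1.1 Setting

Information is measured in bits, and $h$ is the binary entropy function. A bit $x$ has sign $\sigma=(-1)^x$.

We replace the output of a BMS channel $W$ by a sufficient statistic, the posterior mean of $\sigma$ under uniform input. The channel is then described by a symmetric probability measure $\nu$ on $[-1,1]$: on input $\sigma$, the output has law $(1+\sigma z)\nu(dz)$. Equivalently, $Z_i=\sigma_iN_i$, where the $N_i$ are i.i.d. with law $(1+z)\nu(dz)$.

Write
$$g(z)=1-h\Big(\frac{1-z}2\Big)=\sum_{p\ge1}a_pz^{2p},\qquad a_p=\frac1{2p(2p-1)\ln2},\qquad \sum_pa_p=1,$$
and define
$$\mu_p(W)=\int z^{2p}\,d\nu,\qquad \theta(W)=\mu_1(W),\qquad \varphi_W(r)=\sum_{p\ge1}a_p\,\mu_p(W)^r .$$
The capacity is $C(W)=\varphi_W(1)$. From $\mu_p\le\theta$, $a_1>1/2$ and Jensen's inequality,
$$\tfrac12\theta(W)^r\le\varphi_W(r)\le\theta(W)^r,\qquad \varphi_W(r)\ge C(W)^r\qquad(r\ge1).\tag{1}$$
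For BEC($\epsilon$) we have $\varphi_W(r)=(1-\epsilon)^r$. For BSC($q$) we have $\theta=(1-2q)^2$ and $\varphi_W(r)=g((1-2q)^r)$.

A *coset code* consists of a linear code $\mathcal C=\ker H_1\subseteq\mathbb F_2^n$ and a $k\times n$ matrix $H_2$ that maps $\mathcal C$ onto $\mathbb F_2^k$. To send $S$, Alice transmits a uniformly random $X\in\mathcal C$ with $H_2X=S$. Eve observes $Z$ through $W$. The *leakage* is
$$\operatorname{Leak}(W)=\max_{P_S}I(S;Z).$$
Weak secrecy means $\operatorname{Leak}=o(n)$. Strong secrecy means $\operatorname{Leak}\to0$. Because we maximize over message distributions, strong secrecy implies semantic security [4].

### 1.2 Previous results

**Spatial coupling.** Rathi et al. [1] take $H_1,H_2$ from a spatially coupled (SC) ensemble. When both channels are BECs, they achieve the region $0\le R_e\le R\le C_m$, $R_e\le C_m-C_w$ with weak secrecy. Kudekar, Richardson and Urbanke [2] later proved that SC ensembles universally achieve capacity on BMS channels under belief propagation (BP). This is the ingredient that [1] identified as sufficient for a universal weak-secrecy result. Kasai [3] recently achieved BMS capacity at fixed degrees with coupled MacKay–Neal codes. Both [2] and [3] concern reliability.

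**Strong secrecy from sparse matrices.** Duals of LDPC codes give strong secrecy when the main channel is noiseless and Eve has a BEC [5, 6]. Muramatsu and Miyake [7] achieve secrecy capacity with matrices of logarithmic degree, but without an efficient decoder. Bogdanov and Guo [8] determine, up to constant factors, the sparsity needed to hash worst-case sources of given min-entropy.

**Other efficient schemes.** Strong or semantic secrecy at capacity is achievable with universal hashing [4, 9] and with polar codes [10], and also under channel uncertainty [11]. In these schemes the message is not a sparse function of the codeword.

To my knowledge, two questions were open. Can BP-decoded LDPC coset codes reach the secrecy capacity of degraded BMS wiretap channels with strong secrecy? What is the least leakage possible at a given density? We answer both.

### 1.3 Results

We start with an elementary converse. Its subadditivity idea appears, for biased bits, in the introduction of [8].

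**Theorem 1.** If the rows of $H_2$ have average weight at most $r$, then $\operatorname{Leak}(W)\ge k\varphi_W(r)$ for every $H_1$ and every BMS channel $W$.

In particular, at fixed degrees the codes of [1] leak $\Theta(n)$ bits.

The main contribution is that this bound is achievable (Theorems 2–4). Fix
$$0<c_w<c_m<1,\qquad 0<R<c_m-c_w,\qquad 0<\eta<1,\qquad k=\lceil Rn\rceil .$$
An *SC ensemble* is an $(l,d,L,w)$ ensemble of [2], with variable degree $l$ and check degree $d$. Its admissible lengths are the multiples of a fixed integer. Given an SC ensemble and $\kappa>0$, call a coset code a *good SC code of weight $r$* if:

1. $H_1$ belongs to the ensemble, and $\dim\mathcal C\ge(c_m-\eta)n$.
2. $H_2$ has $k$ rows, each of weight at most $r$.
3. On every BMS channel of capacity at least $c_m$, Bob recovers each codeword in $O(n)$ operations with error probability at most $e^{-\kappa n}$.

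Bob knows his own channel. His decoder will quantize the outputs, run a constant number of BP iterations, and finish with bit flipping.

**Theorem 2 (universal strong secrecy).** There are an SC ensemble and constants $r_0,\kappa>0$ with the following property. For all large admissible $n$ and all integers $r_0\le r\le\kappa n$, some good SC code of weight $r$ satisfies
$$\tfrac12k\,\theta(W)^r\le\operatorname{Leak}(W)\le k\,(\theta(W)+\eta)^r$$
simultaneously for all BMS channels $W$ with $C(W)\le c_w$.

**Theorem 3 (optimal leakage at fixed weight).** For every sufficiently large fixed $r$, there are an SC ensemble and $\kappa>0$ with the following property. For all large admissible $n$, some good SC code of weight $r$ satisfies
$$k\varphi_W(r)\le\operatorname{Leak}(W)\le(1+\eta)\,k\varphi_W(r)$$
simultaneously for all BMS channels $W$ with $\eta\le C(W)\le c_w$.

**Theorem 4 (exact law and threshold).** Fix BMS channels $V$ for Bob and $W$ for Eve, with $C(W)>0$ and $0<R<C(V)-C(W)$. Let $r\to\infty$ with $r=o(n^{1/5})$. There are coset codes with $k=\lceil Rn\rceil$, rows of $H_2$ of weight at most $r$, polynomial-time encoding and decoding, vanishing error probability on $V$, and
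$$\operatorname{Leak}(W)=(1+o(1))\,k\varphi_W(r).$$
For an arbitrary integer sequence $r_n$, reliable and strongly secure coset codes of rate $R$ with rows of $H_2$ of weight at most $r_n$ exist **if and only if**
$$r_n-\frac{\ln n}{\ln(1/\theta(W))}\longrightarrow+\infty .$$

None of these theorems assumes degradation. Theorem 2 strengthens the main results of [1] in two ways.

*Strong secrecy at the least possible density.* Since $\mu_p\ge\theta^p$, we have $C(W)\ge g(\sqrt\theta)$. So among channels with $C(W)\le c_w$, the BSC has the largest $\theta$, namely
$$\theta_*=(1-2h^{-1}(1-c_w))^2<1.$$
For any $\varepsilon>0$, take $r=\lceil(1+\varepsilon)\ln n/\ln(1/\theta_*)\rceil$ and $\eta$ small. Then the leakage tends to zero uniformly over the whole class. By Theorem 1, no coset code with $r\le\ln n/\ln(1/\theta_*)$ achieves this.

*The whole rate-equivocation region, in the strong sense.* Let $0<R_e<c_m-c_w$ and $R_e\le R'<c_m$. Use the code just described with $R=R_e$ and $\eta<c_m-R'$. Let a uniform message $M$ consist of $S$ and $\lceil R'n\rceil-k$ of the bits that select $X$ within its coset. Bob recovers $M$, and
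$$H(M\mid Z)\ge H(S\mid Z)\ge nR_e-o(1).$$
One code does this for every pair of BMS channels with capacities at least $c_m$ and at most $c_w$. The guarantee in [1] is $nR_e-o(n)$, for erasure channels. The region cannot be enlarged, because the class contains the erasure pair.

The last result shows what happens if $H_2$ need only have a linear-size circuit. It mainly combines known tools.

**Theorem 5 (linear time, exponential secrecy).** For all large $n$ there is a coset code with $k=\lceil Rn\rceil$, encodable and decodable in $O(n)$ operations, with the following properties. Its error probability is $e^{-\Omega(n)}$ on all BMS channels of capacity at least $c_m$. Its leakage is $e^{-\Omega(n)}$ on all BMS channels of capacity at most $c_w$. Both bounds are uniform.

**Scope.** The codes are obtained by random choice and are then fixed and public. No shared seed is used. Constants, including the degrees of $H_1$, depend on the fixed parameters. Unlike in [1], our $H_2$ is not spatially coupled.

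**Method.** The leakage of one new random parity is a moment of the overlap between independent samples from Eve's posterior. A crude counting bound first gives small leakage per symbol against a slightly stronger eavesdropper. We show that this forces exponential concentration of the overlaps for the actual eavesdropper, which gives the exact leakage.

Overlap expansions and the revealing of random coordinates follow ideas of Montanari [12, 13]. The key new step is Lemma 3, which turns a bound on a relative entropy into exponential concentration.

## 2. Preliminaries and the converse

Let $X$ be uniform on a linear code $\mathcal C$. Then $Z$ has density
$$F(z)=\frac1{|\mathcal C|}\sum_{x\in\mathcal C}\prod_{i=1}^n\big(1+(-1)^{x_i}z_i\big)$$
with respect to $\nu^n$. The polynomial $F$ does not depend on the channel. Define
$$D(\mathcal C,W)=\mathbb E\log F(Z)=nC(W)-I(X;Z).$$
This is the relative entropy between the output laws for a uniform codeword and for a uniform vector. By data processing, it cannot increase when $W$ is degraded. The same holds for $\operatorname{Leak}(W)$.

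Let $W^\gamma$ be the channel that reveals its input with probability $\gamma$ and otherwise acts as $W$. Its measure is $(1-\gamma)\nu+\frac\gamma2(\delta_1+\delta_{-1})$, and its capacity is $(1-\gamma)C(W)+\gamma$. The channel $W$ is a degraded version of $W^\gamma$.

**Lemma 1.** The uniform message distribution attains $\operatorname{Leak}(W)$, and
$$\operatorname{Leak}(W)=D(\mathcal C\cap\ker H_2,W)-D(\mathcal C,W).$$

*Proof.* Let $\bar P$ be the law of $Z$ for uniform $S$. Sign changes by codewords preserve $\bar P$ and permute the laws $P_{Z|S=s}$ transitively. Hence $\mathrm{KL}(P_{Z|S=s}\|\bar P)$ does not depend on $s$. For any $P_S$,
$$I(S;Z)\le\sum_sP_S(s)\,\mathrm{KL}(P_{Z|S=s}\|\bar P),$$
with equality for uniform $S$. The formula follows from $I(S;Z)=I(X;Z)-I(X;Z\mid S)$, since translating a code does not change its mutual information. ∎

From now on $S$ is uniform, so $X$ is uniform on $\mathcal C$.

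**Proof of Theorem 1.** The bits $S_j$ are independent, so $I(S;Z)\ge\sum_jI(S_j;Z)$. Let row $j$ have support $T$, of size $r_j\ge1$. Eve can compute
$$Y_j=\prod_{i\in T}Z_i=(-1)^{S_j}\prod_{i\in T}N_i .$$
For bounded $f$,
$$\mathbb Ef\Big(\prod_TN_i\Big)=\int f\Big(\prod_Tz_i\Big)\prod_T(1+z_i)\,d\nu^{T}=\int f\Big(\prod_Tz_i\Big)\Big(1+\prod_Tz_i\Big)d\nu^{T}.$$
The other monomials integrate to zero: change the sign of one variable inside the monomial and one outside it.

So $S_j\mapsto Y_j$ is a BMS channel with moments $\mu_p^{r_j}$, and $I(S_j;Z)\ge\varphi_W(r_j)$. Since $\varphi_W$ is convex and nonincreasing, $\sum_j\varphi_W(r_j)\ge k\varphi_W(r)$. ∎

## 3. Concentration for arbitrary linear codes

Put $\tau(\delta)=e^{-\delta^2n/9}$.

**Lemma 2.** For every linear code, every BMS channel and every $0<\delta\le1$,
$$\Pr[\log F(Z)\ge D(\mathcal C,W)+\delta n]\le\tau(\delta),\qquad \Pr[\log F(Z)\le-\delta n]\le\tau(\delta).$$
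In particular, taking $\mathcal C=\{0\}$,
$$\Pr\Big[\prod_i(1+N_i)\ge2^{n(C(W)+\delta)}\Big]\le\tau(\delta).\tag{2}$$

*Proof.* The second probability equals $\int F\,\mathbf 1[F\le2^{-\delta n}]\,d\nu^n\le2^{-\delta n}\le\tau(\delta)$.

For the first we use the entropy method [14, Ch. 6]. Let $G$ be a positive function of independent variables, and let $G_i>0$ not depend on the $i$th variable. The modified logarithmic Sobolev inequality states that
$$\operatorname{Ent}(G):=\mathbb E[G\ln G]-\mathbb EG\,\ln\mathbb EG\le\sum_i\mathbb E\big[G_i\,\psi(G/G_i)\big],\qquad\psi(v)=v\ln v-v+1 .$$

Let $F_i$ be $F$ with $z_i$ set to $0$, so that $F_i=\int F\,d\nu(z_i)$. Then $u_i=F/F_i$ lies in $[0,2]$. Both $F(N)$ and $F_i(N)$ are positive almost surely.

The functions $F$ and $F_i$ are invariant under sign changes by codewords. Every nonnegative function $\Phi$ with this invariance satisfies
$$\mathbb E\Phi(N)=\mathbb E\Phi(Z)=\int\Phi F\,d\nu^n.$$
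In particular, $F(N)$ and $F(Z)$ have the same law.

We have $\psi(e^y)=\int_0^yte^t\,dt\le\frac12y^2\max(1,e^y)$. Hence for $0<s\le1$ and $0<u\le2$,
$$u\,\psi(u^s)\le\tfrac12s^2\,u\max(1,u)\ln^2u\le s^2 .$$
Apply the inequality to $G=F(N)^s$ and $G_i=F_i(N)^s$. Using Jensen's inequality in the third step,
$$\operatorname{Ent}(G)\le\sum_i\int F_i^{1+s}u_i\psi(u_i^s)\,d\nu^n\le s^2\sum_i\int F_i^{1+s}d\nu^n\le s^2n\int F^{1+s}d\nu^n=s^2n\,\mathbb EG .$$
This says that $\frac{d}{ds}\big(s^{-1}\ln\mathbb EF(N)^s\big)\le n$. Integrating from $0$ gives
$$\ln\mathbb EF(Z)^s\le sD(\mathcal C,W)\ln2+s^2n .$$
Markov's inequality with $s=\delta(\ln2)/2$ gives the bound $e^{-\delta^2n(\ln2)^2/4}\le\tau(\delta)$. ∎

The *$2p$-sample experiment* for $(\mathcal C,W)$ is as follows. Send a uniform codeword through $W$ to obtain $Z$. Draw $X^1,\dots,X^{2p}$ independently from the posterior given $Z$, and set
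$$\pi_i=\prod_{a=1}^{2p}(-1)^{X_i^a}.$$
The number of samples is even, so the law of $\pi$ is unchanged if $\mathcal C$ is replaced by a coset.

**Lemma 3 (overlap concentration).** Let $0<\gamma,\delta\le1$ and suppose $D(\mathcal C,W^\gamma)\le\delta n$. In the $2p$-sample experiment for $(\mathcal C,W)$, every $J\subseteq[n]$ satisfies
$$\Pr\Big[\Big|\sum_{i\in J}(\pi_i-\mu_p(W))\Big|\ge\frac{8n\sqrt{p\delta}}\gamma\Big]\le(2p+5)\,\tau(\delta).$$

*Proof.* Let $U\subseteq[n]$ contain each coordinate with probability $\gamma$, independently of everything else. Let $Z^a$ be $Z$ with each coordinate $i\in U$ replaced by $(-1)^{X_i^a}$. The pair $(X^a,Z)$ has the law of $(X,Z)$. So $Z^a$ is distributed as the output of $W^\gamma$ on a uniform codeword.

Let $\Pr_0$ denote the same experiment with $\mathbb F_2^n$ in place of $\mathcal C$. Under $\Pr_0$ the coordinates are independent, and $\pi_i$ has mean $\mu_p$. Bayes' rule gives
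$$\Pr[X^a_U=x_U\mid Z=z,U]=\frac{F(z')}{F(z)}\prod_{i\in U}\frac{1+(-1)^{x_i}z_i}2,$$
where $z'$ is $z$ with $z_i$ replaced by $(-1)^{x_i}$ for $i\in U$. The product on the right is the corresponding probability under $\Pr_0$. Therefore the law of $(U,Z,X_U^1,\dots,X_U^{2p})$ has density
$$F(Z)^{1-2p}\prod_{a=1}^{2p}F(Z^a)\tag{3}$$
with respect to its law under $\Pr_0$.

Let $\mathcal E$ be the event that $F(Z)\ge2^{-\delta n}$ and that $F(Z^a)\le2^{2\delta n}$ for all $a$. Lemma 2, applied to $W$ and to $W^\gamma$, gives $\Pr[\mathcal E^c]\le(2p+1)\tau(\delta)$. On $\mathcal E$, the density (3) is at most $e^{6p\delta n}$.

Put $\xi_i=\pi_i-\mu_p$ and $t=4n\sqrt{p\delta}$. Under $\Pr_0$, the variables $\mathbf 1_{i\in U}\xi_i$ are independent and centered, and each lies in an interval of length $2$. Hoeffding's inequality and the density bound give
$$\Pr\Big[\mathcal E,\ \Big|\sum_{i\in J}\mathbf 1_{i\in U}\xi_i\Big|\ge t\Big]\le e^{6p\delta n}\cdot2e^{-8p\delta n}\le2\tau(\delta).$$
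Under $\Pr$, the set $U$ is independent of $\xi$. Hoeffding's inequality conditional on $\xi$ gives
$$\Pr\Big[\Big|\sum_{i\in J}(\mathbf 1_{i\in U}-\gamma)\xi_i\Big|\ge t\Big]\le2e^{-8p\delta n}\le2\tau(\delta).$$
Outside these two events and $\mathcal E^c$, we have $\gamma|\sum_J\xi_i|<2t$. ∎

## 4. The leakage of random sparse checks

### 4.1 Construction

Let $A\sqcup B$ be an information set of $\mathcal C$, meaning that $x\mapsto(x_A,x_B)$ is a bijection from $\mathcal C$ to $\mathbb F_2^{A\sqcup B}$. Relabel the coordinates so that $A=\{1,\dots,k\}$. For $r\ge2$, define $H_2$ by
$$S_j=X_j+X_{b_{j,1}}+\dots+X_{b_{j,r-1}},\qquad j=1,\dots,k,\tag{4}$$
where the $b_{j,t}$ are independent and uniform in $B$.

Every such $H_2$ maps $\mathcal C$ onto $\mathbb F_2^k$. To encode, Alice draws $X_B$ uniformly, solves (4) for $X_A$, and applies the systematic encoder of $\mathcal C$. We write $\mathbb E_H$ and $\Pr_H$ for the randomness of $H_2$.

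For fixed $H_2$, put
$$m_j=\mathbb E\big[(-1)^{S_j}\mid Z,S_1,\dots,S_{j-1}\big],\qquad M_p=\frac1k\sum_{j=1}^k\mathbb E\,m_j^{2p}.$$
Then $M_p\le M_1$, and the chain rule gives
$$\operatorname{Leak}(W)=\sum_j\mathbb E\,g(m_j)=k\sum_pa_pM_p\le kM_1.\tag{5}$$

### 4.2 The main estimate

For $0<\gamma\le1/4$, let $\lambda=1-2h^{-1}(\gamma)\in(0,1)$.

**Proposition 4.** Let $0<\delta\le1$ and suppose that
$$k\ge\gamma n,\qquad|B|\ge(C(W)+4\gamma)n,\qquad D(\mathcal C,W^\gamma)\le\delta n/2.\tag{6}$$
Put $y_p=8\sqrt{p\delta}/\gamma^2$. There is an event $\mathcal G$, determined by $H_2$, such that
$$\Pr\nolimits_H[\mathcal G^c]\le\frac{2(\lambda^{r-1}+3\tau(\gamma))}\delta\tag{7}$$
and, for every $p\ge1$,
$$\mathbb E_H[\mathbf 1_{\mathcal G}M_p]\le\mu_p^r+r\,y_p(\theta+y_p)^{r-2}+21p\,\tau(\delta).\tag{8}$$
Here $M_p$, $\mu_p$ and $\theta$ refer to $W$.

*Proof.* Let $\mathcal C_j$ be the subcode of $\mathcal C$ annihilated by the first $j$ rows of $H_2$. Given $S_1,\dots,S_j$, the word $X$ is uniform on a coset of $\mathcal C_j$. Write $\langle\cdot\rangle_j$ for the full expectation in the $2p$-sample experiment for $\mathcal C_j$. Put
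$$Q=\frac1{|B|}\sum_{i\in B}\pi_i,\qquad Q_A=\frac1k\sum_{i\in A}\pi_i .$$
Expanding the power of a posterior mean as a product over independent samples gives
$$\mathbb Em_j^{2p}=\langle\pi_j\pi_{b_{j,1}}\cdots\pi_{b_{j,r-1}}\rangle_{j-1}.$$
Row $j$ is independent of $\mathcal C_{j-1}$, so for any BMS channel
$$\mathbb E_H\big[\mathbb Em_j^{2p}\,\big|\,\text{rows }1,\dots,j-1\big]=\langle\pi_jQ^{r-1}\rangle_{j-1}.\tag{9}$$

*Step 1: a crude bound for $W^\gamma$.* In this step the channel is $W^\gamma$ and $p=1$. We claim that, for every $H_2$ and $j$, the experiment for $\mathcal C_j$ satisfies
$$\Pr[|Q|>\lambda]\le3\tau(\gamma).\tag{10}$$

We may regard $X^1$ as the transmitted word and $X^2$ as a randomized function of $Z$. Condition on $H_2X^1$. Then $X^1$ is uniform on $2^{|B|}$ words with distinct restrictions to $B$. For each value of $X^2$, at most $2\cdot2^{\gamma n}$ of these words give $|Q|>\lambda$, by the volume bound for two Hamming balls of relative radius $h^{-1}(\gamma)$.

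The density of $Z$ given $X^1$ is $\prod_i(1+(-1)^{X_i^1}Z_i)$. By (2), it is at most $2^{n(C(W)+2\gamma)}$, except with probability $\tau(\gamma)$. Summing this bound over the words just counted, and integrating over $Z$ and $X^2$, gives
$$\Pr[|Q|>\lambda]\le\tau(\gamma)+2^{-|B|}\cdot2^{n(C(W)+2\gamma)}\cdot2^{1+\gamma n}\le\tau(\gamma)+2^{1-\gamma n}.$$
This proves (10). By (5), (9) and (10),
$$\mathbb E_H\operatorname{Leak}(W^\gamma)\le n(\lambda^{r-1}+3\tau(\gamma)).$$

Let $\mathcal G_j$ be the event $D(\mathcal C_j,W^\gamma)\le\delta n$. It depends only on the first $j$ rows, and $\mathcal G_0$ always holds. By Lemma 1, these events decrease with $j$. Set $\mathcal G=\mathcal G_k$. By Lemma 1 and (6), failure of $\mathcal G$ implies $\operatorname{Leak}(W^\gamma)>\delta n/2$. Markov's inequality gives (7).

*Step 2: the sharp bound for $W$.* Now the channel is $W$. Write $\mu=\mu_p$, $y=y_p$ and $t=(2p+5)\tau(\delta)$. Both $A$ and $B$ have at least $\gamma n$ elements. So on $\mathcal G_j$, Lemma 3 shows that each of $Q$ and $Q_A$ is within $y$ of $\mu$, except with probability $t$. Hence on $\mathcal G_j$,
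$$\big\langle|Q^{r-1}-\mu^{r-1}|\big\rangle_j\le(r-1)y(\mu+y)^{r-2}+2t,\qquad\langle Q_A\rangle_j\le\mu+y+t.\tag{11}$$
Since $m_j^{2p}\ge0$ and $\mathcal G\subseteq\mathcal G_{j-1}$, equations (9) and (11) give
$$\mathbb E_H[\mathbf 1_{\mathcal G}M_p]\le\mu^{r-1}\,\mathbb E_H\Big[\frac1k\sum_{j=1}^k\mathbf 1_{\mathcal G_{j-1}}\langle\pi_j\rangle_{j-1}\Big]+(r-1)y(\mu+y)^{r-2}+2t.\tag{12}$$

For each coordinate $i$,
$$\langle\pi_i\rangle_j=\mathbb E\Big[\mathbb E\big[(-1)^{X_i}\mid Z,S_1,\dots,S_j\big]^{2p}\Big].$$
This is nonnegative, and it is nondecreasing in $j$ by Jensen's inequality. Let $j^*$ be the last index for which $\mathcal G_{j^*}$ holds. The average inside the brackets in (12) is then at most $\langle Q_A\rangle_{j^*}\le\mu+y+t$.

Finally, $\mu^{r-1}\le(\mu+y)^{r-2}$, $\mu\le\theta$ and $3t\le21p\,\tau(\delta)$. This proves (8). ∎

**Corollary 5.** For every $\gamma\in(0,1/4]$ and $\varepsilon\in(0,1)$ there is $\omega>0$ with the following property. Suppose that (6) holds, that $\theta(W)\ge\varepsilon$, and that
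$$r^2\delta\le\omega,\qquad\lambda^{r-1}+3\tau(\gamma)\le\omega\delta,\qquad\tau(\delta)\le\omega\varepsilon^r.\tag{13}$$
Then $\Pr_H[\operatorname{Leak}(W)\le(1+\varepsilon)k\varphi_W(r)]\ge1/2$.

*Proof.* Put $\zeta=\varepsilon/16$ and $\varphi=\varphi_W(r)$. Choose $p_0$ with $\sum_{p>p_0}a_p\le\zeta$.

For $p\le p_0$ we have $ry_p\le8\sqrt{p_0\omega}/\gamma^2$. The last two terms of (8) sum to at most
$$\theta^r\big(ry_p\,\varepsilon^{-2}e^{ry_p/\varepsilon}+21p_0\omega\big).$$
Choose $\omega$ so small that this is at most $\zeta\theta^r$ and that (7) is at most $\zeta$. For $p>p_0$, use $M_p\le M_1$. Then (5) and (1) give
$$\mathbb E_H[\mathbf 1_{\mathcal G}\operatorname{Leak}(W)]\le k\big(\varphi+\zeta\theta^r+\zeta(1+\zeta)\theta^r\big)\le(1+6\zeta)k\varphi .$$
Thus $\mathbb E_H[\mathbf 1_{\mathcal G}(\operatorname{Leak}(W)-k\varphi)]\le7\zeta k\varphi$. The integrand is nonnegative by Theorem 1. By Markov's inequality, the failure probability is at most $\zeta+7\zeta/\varepsilon\le1/2$. ∎

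## 5. The spatially coupled inner code

The following is the only result about spatial coupling that we use.

**Fact A** ([2]). For $0<\zeta<c<1$ there is an SC ensemble with $l\ge5$ and design rate at least $c-\zeta$ whose density evolution converges to zero error probability on every BMS channel of capacity at least $c$.

The degrees in [2] may be taken arbitrarily large, which allows $l\ge5$. The design rate is the limit of one minus the expected number of nonempty checks per variable.

The next two lemmas are standard in substance (see [2, 15, 16]). We prove the versions we need.

**Lemma 6 (finite net).** For every $\zeta>0$ there is a finite set $\mathcal N_\zeta$ of finite-output BMS channels with the following property. Every BMS channel $W$ has a degraded version $W^-$ and an upgraded version $W^+$ in $\mathcal N_\zeta$, and the values of $C$ and $\theta$ for both are within $\zeta$ of those for $W$.

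*Proof.* Let $f:[0,1]\to[0,1]$ be the quantile function of $|z|$ under $\nu$, with $f(0)=0$ and $f(1)=1$. Then $W$ is equivalent to drawing a uniform $u$, revealing it, and using a BSC with crossover probability $(1-f(u))/2$. A pointwise smaller $f$ gives a degraded channel.

On each interval $(i/K,(i+1)/K]$, let $f^-$ be $f(i/K)$ rounded down to a multiple of $1/K$, and let $f^+$ be $f((i+1)/K)$ rounded up. There are finitely many such step functions. They satisfy $f^-\le f\le f^+$ and $\int(f^+-f^-)\le3/K$. Since $C=\int g(f)$ and $\theta=\int f^2$, uniform continuity gives the claim for large $K$. ∎

**Lemma 7.** For $0<\zeta<c<1$ there are an SC ensemble and $\kappa>0$ such that, for all large admissible $n$, some $H_1$ in the ensemble has the following properties.

- It has at most $(1-c+\zeta)n$ nonzero rows.
- On every BMS channel of capacity at least $c$, every $x\in\mathbb F_2^n$ can be recovered from its channel output and $H_1x$ in $O(n)$ operations, with error probability at most $e^{-\kappa n}$.

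*Proof.* The receiver first degrades its channel to a member of $\mathcal N_{\zeta/4}$ of capacity at least $c-\zeta/4$. Fact A gives an ensemble of design rate at least $c-\zeta/2$ that is good for these finitely many channels. By Markov's inequality, the bound on the number of rows holds with probability bounded away from zero. The two properties below hold with probability arbitrarily close to one, so some graph has all three.

*Expansion.* Let $M=n/(2L+1)$. At each position, the incoming edges are assigned uniformly to $Ml$ check sockets. Expose the edges of a set of $s\le M/(2d)$ variables one at a time. Each edge hits an already visited check with probability at most $lsd/(Ml-ls)\le2sd/M$. So the probability that some set of size $s$ meets at most $3ls/4$ checks is at most
$$\binom ns2^{ls}\Big(\frac{2sd}M\Big)^{ls/4}\le\big(K(s/n)^{l/4-1}\big)^s,$$
where $K$ depends only on the ensemble. Since $l\ge5$, the sum over $1\le s\le\alpha n$ is $o(1)$ for a small constant $\alpha>0$.

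In such a graph, an error set of size $0<s\le\alpha n$ meets more than $ls/2$ checks exactly once. It therefore leaves more than $ls/2$ checks unsatisfied, and some single flip reduces that number. Start the flipping algorithm of [16] from at most $\alpha n/3$ errors. At most $l\alpha n/3$ checks are ever unsatisfied, so the error set never reaches size $\lfloor\alpha n\rfloor$. The algorithm therefore ends at $x$, in linear time.

*Belief propagation.* Run BP with check signs given by $H_1x$. By symmetry, the law of the error pattern does not depend on $x$. For a fixed number of iterations, the ensemble-average bit error rate converges to its density evolution value [15]. Choose a large constant number of iterations. By Fact A and Markov's inequality, with probability arbitrarily close to one the graph has at most $\alpha n/6$ expected errors on each of the finitely many channels.

Each channel output or tie-breaking coin affects a bounded number of decisions. By McDiarmid's inequality, more than $\alpha n/3$ errors occur with probability at most $e^{-\kappa n}$. ∎

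Universal reliability supplies the last hypothesis in (6).

**Lemma 8.** Suppose that $\dim\mathcal C\ge(c-\delta/4)n$, where $c<1$, and that $\mathcal C$ has error probability at most $e^{-\kappa n}$ on every BMS channel of capacity $c$. For $n\ge n_0(\delta,\kappa)$, every BMS channel $V$ with $C(V)\le c$ satisfies $D(\mathcal C,V)\le\delta n/2$.

*Proof.* Choose $\varepsilon$ with $C(V^\varepsilon)=c$. Data processing and Fano's inequality give
$$D(\mathcal C,V)\le D(\mathcal C,V^\varepsilon)\le nc-\dim\mathcal C+1+ne^{-\kappa n}\le\delta n/2 .\qquad∎$$

## 6. Proofs of Theorems 2–4

The lower bounds follow from Theorem 1 and (1).

For Theorems 2 and 3, put
$$\gamma=\min\{R,\ \eta,\ (c_m-c_w-R)/7\}.\tag{14}$$
Given a constant $0<\delta\le\gamma$, take $H_1$ from Lemma 7 with $c=c_m$ and $\zeta=\delta/4$. Split any information set of $\mathcal C=\ker H_1$ into $A$ and $B$ with $|A|=k$, and draw $H_2$ by (4). The result is always a good SC code of weight $r$.

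For large $n$ we have $|B|\ge(c_w+5\gamma)n$. By Lemma 8, **condition (6) holds for every BMS channel of capacity at most $c_w+\gamma$.**

**Proof of Theorem 2.** Choose $\delta\le\gamma$ so that $y_1\le\eta/4$. Let $\mathcal N$ consist of the channels in $\mathcal N_{\min(\gamma,\eta/4)}$ of capacity at most $c_w+\gamma$. Decrease $\kappa$ so that $\tau(\delta)\le(\eta/4)^r$ whenever $r\le\kappa n$. For $W'\in\mathcal N$, equations (5) and (8) give
$$\mathbb E_H[\mathbf 1_{\mathcal G}\operatorname{Leak}(W')]\le k\,(22+16r/\eta^2)\,(\theta(W')+\eta/4)^r .$$

For large $r_0$ and $n$, the bound (7) is at most $1/(4|\mathcal N|)$. By Markov's inequality and a union bound, with probability at least $1/2$ all $W'\in\mathcal N$ satisfy
$$\operatorname{Leak}(W')\le4|\mathcal N|\,k\,(22+16r/\eta^2)\,(\theta(W')+\eta/4)^r .$$
Fix such an $H_2$.

If $C(W)\le c_w$, then $W^+\in\mathcal N$ and $\operatorname{Leak}(W)\le\operatorname{Leak}(W^+)$. Also,
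$$\theta(W^+)+\eta/4\le\theta(W)+\eta/2\le\frac{\theta(W)+\eta}{1+\eta/3}.$$
It remains to take $r_0$ so large that $4|\mathcal N|(22+16r/\eta^2)\le(1+\eta/3)^r$ for all $r\ge r_0$. ∎

**Proof of Theorem 3.** Take $\delta=r^{-3}$ and $\varepsilon=\eta/4$. For every sufficiently large fixed $r$, we have $\delta\le\gamma$, and (13) holds for all large $n$.

Let $\zeta=\min\{\gamma,\eta^{r+1}/(4r)\}$. Consider any $W'\in\mathcal N_\zeta$ with $\eta\le C(W')\le c_w+\gamma$. By (1), $\theta(W')\ge\eta$. Corollary 5 shows that
$$\operatorname{Leak}(W')\le(1+\eta/4)k\varphi_{W'}(r)$$
with probability at least $1/2$.

Changing row $j$ changes the leakage by at most one bit. Indeed, $I(S;Z)$ exceeds $I((S_i)_{i\ne j};Z)$ by a number in $[0,1]$, and the latter quantity does not depend on row $j$. The rows are independent, and $\varphi_{W'}(r)\ge\eta^r$, a constant. So McDiarmid's inequality gives
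$$\operatorname{Leak}(W')\le(1+\eta/2)k\varphi_{W'}(r)$$
with probability $1-o(1)$. Fix an $H_2$ for which this holds for all these finitely many $W'$.

Now let $\eta\le C(W)\le c_w$. The construction in Lemma 6 gives $\mu_p(W^+)\ge\mu_p(W)$, so
$$\varphi_{W^+}(r)-\varphi_W(r)\le r\sum_pa_p\big(\mu_p(W^+)-\mu_p(W)\big)\le r\zeta\le\tfrac\eta4\varphi_W(r).$$
Hence
$$\operatorname{Leak}(W)\le\operatorname{Leak}(W^+)\le(1+\eta/2)(1+\eta/4)k\varphi_W(r)\le(1+\eta)k\varphi_W(r).\qquad∎$$

**Proof of Theorem 4.** Choose $0<\gamma\le R$ with $C(W)+R+6\gamma\le C(V)$, and put $\rho=C(W)+R+5\gamma$.

*The inner code.* Let $\mathcal B$ be the kernel of a uniformly random $m\times b$ matrix, where $m=\lfloor(1-\rho)b\rfloor$. Since $\rho<C(V)$, the random linear coding theorem gives expected maximum-likelihood error probability $e^{-\Omega(b)}$ on $V$.

We have $|\mathcal B|\ge2^{b-m}$, and each nonzero word lies in $\mathcal B$ with probability $2^{-m}$. So the density $F$ of $\mathcal B$ satisfies
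$$\mathbb E_{\mathcal B}F(z)\le1+2^{-\rho b}\prod_i(1+z_i).$$
Since $\rho\ge C(W^\gamma)+2\gamma$, Jensen's inequality and (2), applied to $W^\gamma$, give
$$\mathbb E_{\mathcal B}D(\mathcal B,W^\gamma)\le\mathbb E\log\Big(1+2^{-\rho b}\prod_{i=1}^b(1+N_i)\Big)\le2^{1-\gamma b}+(b+1)e^{-\gamma^2b/9}.$$
By Markov's inequality, some $\mathcal B$ has both error probability and $D(\mathcal B,W^\gamma)$ at most $e^{-\Omega(b)}$.

Take $b=\lceil K\log n\rceil$ with $K$ a large constant. Let $\mathcal C$ be the direct sum of $\lfloor n/b\rfloor$ copies of $\mathcal B$, padded with zeros. Blockwise decoding takes polynomial time and has vanishing error probability. Since $D$ is additive over direct sums, $D(\mathcal C,W^\gamma)\le b+o(1)$. Also $\dim\mathcal C\ge\rho(n-b)$.

*The leakage.* Put $\delta=\max\{r^{-3},(r^3n)^{-1/4}\}$. Because $r\to\infty$ and $r^5=o(n)$,
$$r^2\delta\to0,\qquad\frac{\lambda^{r-1}+3\tau(\gamma)}\delta\to0,\qquad\frac{\delta^2n}r\to\infty,\qquad\delta n\ge n^{2/5}\ \text{ for large }n.$$
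So for each fixed small $\varepsilon>0$, conditions (6) and (13) hold for all large $n$. Corollary 5 and Theorem 1 show that the best $H_2$ of the form (4) has leakage $(1+o(1))k\varphi_W(r)$.

*The threshold.* Here $0<\theta(W)<1$, and the stated condition is equivalent to $n\theta(W)^{r_n}\to0$. It is necessary by Theorem 1 and (1). For sufficiency, apply the first part with $r=\min\{r_n,\lceil\log^2n\rceil\}$ and use (1). ∎

## 7. Proof of Theorem 5

We use two more published results.

**Fact B** (Spielman [17]). There are binary linear codes of constant rate that can be encoded, and decoded from a constant fraction of errors, in linear time.

**Fact C** (Druk and Ishai [18], building on [19]). For all $m,k$ there is a distribution on $k\times m$ binary matrices $P$, each computable by a circuit of size $O(m+k)$, such that $Px$ is uniform for every $x\ne0$.

In both facts, arbitrary dimensions are obtained by padding and, in Fact C, truncation. Let $\gamma$ be as in (14).

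*The inner code.* We use a cascade of syndromes, as in [17, 20]. Apply Lemma 7 with $c=c_m$ and $\zeta=\gamma/2$, and put $\rho=1-c_m+\gamma/2<1$.

Start from an information word $x^0$ of length $n_0=\lceil(c_m-\gamma)n\rceil$. Let $x^{i+1}$ be the syndrome of $x^i$ under a matrix from Lemma 7. Pad with zeros so that the lengths are admissible and $x^i$ has length $\rho^in_0+O(1)$. Transmit $x^0,\dots,x^{T-1}$ directly. Encode $x^T$ by Fact B, and repeat each resulting bit a constant number of times.

Since $g(z)\le|z|$, a hard decision on Bob's channel errs with probability at most $(1-c_m)/2$. A repetition number depending only on $c_m$ therefore lets Bob recover $x^T$ with exponentially small error probability. He then recovers $x^{T-1},\dots,x^0$ in turn by Lemma 7.

The total length is at most
$$\frac{n_0}{c_m-\gamma/2}+O(\rho^Tn_0)+O_T(1).$$
For a large constant $T$ and large $n$, this is at most $n$, and we pad to length $n$. We obtain a systematic linear code $\mathcal C$ of dimension $n_0$, with linear-time encoding and decoding and uniform error probability $e^{-\Omega(n)}$.

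*Secrecy.* Split the systematic positions into $A$ and $B$ with $|A|=k$, so that $|B|\ge(c_w+5\gamma)n$. Set $S=X_A+PX_B$, with $P$ from Fact C. Encoding and decoding remain linear-time.

Two distinct codewords have the same $S$ with probability at most $2^{-k}$. As in the leftover hash lemma, Jensen's inequality gives
$$\mathbb E_P\operatorname{Leak}(W)=\mathbb E_P\,\mathbb E\log\big(2^kP_{S|Z}(S|Z)\big)\le\mathbb E\log\big(1+2^kP_{X|Z}(X|Z)\big).$$
Here
$$2^kP_{X|Z}(X|Z)=\frac{2^{-|B|}\prod_i(1+N_i)}{F(Z)}.$$
If $C(W)\le c_w+\gamma$, Lemma 2 bounds this by $2^{-2\gamma n}$, except with probability $2\tau(\gamma)$. Therefore
$$\mathbb E_P\operatorname{Leak}(W)\le2^{1-2\gamma n}+2(n+1)\tau(\gamma).$$
Sum over the channels in $\mathcal N_\gamma$ of capacity at most $c_w+\gamma$, and fix a $P$ for which the sum is at most its mean. The inequality $\operatorname{Leak}(W)\le\operatorname{Leak}(W^+)$ extends the bound to all $W$ with $C(W)\le c_w$. ∎

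**Remark.** The leakage proofs of Theorems 2 and 3 use only the dimension and universal reliability of $\mathcal C$. Their bounds therefore also hold for the cascade code, with its rate chosen close enough to $c_m$. Both encoding and decoding then take $O(nr)$ operations.
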